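# Collision-free potential flows: the Liu–Pego conjecture and the sharp threshold for optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the particles of a convex body move freely with initial velocity $\nabla\varphi$. If the motion is an optimal transport, they never collide. We study the converse. First, we prove the conjecture of Liu and Pego that every rigidly breaking potential flow has a convex potential, together with the stronger form proposed by Bianchini and Talamini. Second, we find the exact modulus of continuity at which the converse fails for general flows. It holds for Lipschitz velocities. For every weaker modulus, in every dimension $d\ge2$, a generic potential flow is collision-free for all time and is nowhere optimal. Third, we characterize optimality among flows with merely bounded velocity.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded, open and convex, and let $\varphi\in W^{1,1}_{\rm loc}(\Omega)$. Put
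$$v=\nabla\varphi,\qquad X_t(x)=x+tv(x),\qquad \rho_t=(X_t)_\#(\mathcal L^d|_\Omega).$$
Fix $T\in(0,\infty]$, with $1/\infty=0$. Functions that agree a.e. are identified.

- A map is *essentially injective* if it is injective on a set of full measure.
- The flow is *collision-free up to time $T$* if there is one set $A\subset\Omega$ of full measure on which $X_t$ is injective for all $0<t<T$.
- The flow is *optimal up to time $T$* if $\varphi+|x|^2/(2T)$ is convex. Equivalently, $X_t$ is the Brenier–McCann map [Br, M1] from $\rho_0$ to $\rho_t$ for each $t<T$.

An optimal flow is collision-free. Indeed, as in McCann's theory of displacement interpolation [M2], monotonicity gives
$$|X_t(x)-X_t(y)|\ge(1-t/T)|x-y|,\qquad \rho_t\le(1-t/T)^{-d}\mathcal L^d, \tag{1}$$
where $x,y$ are points of differentiability of $\varphi$.

This paper concerns the converse: *must a potential flow without collisions be optimal?* That implication underlies cosmological reconstruction by optimal transport [FMMS]. It is also the missing step in Liu and Pego's classification of the ways a convex body can shatter without shear [LP].

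### Previous results

For $C^1$ potentials and injectivity at *every* point, convexity criteria go back to Ball [Ba].

Liu and Pego consider potentials that are locally affine on an open set of full measure. They prove that injectivity for small times implies convexity if $d=1$, if there are finitely many pieces, or if $\varphi\in C^1$ [LP, Theorem 1.4]. They conjecture that mild regularity, such as local Lipschitz continuity of $\varphi$, suffices [LP, Remark 1.6].

Bianchini and Talamini [BT] prove the conjecture when $\nabla\varphi\in BV_{\rm loc}$. Their result covers all such potentials for which $X_t$ is measure preserving for a.e. $t>0$. Without the $BV$ assumption they show that $\varphi$ is subharmonic. They leave convexity open, and expect it for all $W^{1,1}$ potentials in their class.

In the opposite direction, Bianchini and Daneri [BD] show that the free flow has no collisions for a weakly generic probability measure on phase space. There the initial density varies, and the velocity need not be continuous or a gradient.

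### New results

**Theorem 1 (the conjecture).** *Let $\varphi\in W^{1,1}_{\rm loc}(\Omega)$.*

*(a) If $v$ takes countably many values and $X_{t_k}$ is essentially injective for some sequence $t_k\downarrow0$, then $\varphi$ is convex.*

*(b) Let $C$ be a positive continuous function on $[0,T)$ with $C(t)=1+O(t)$ as $t\to0$. If $\rho_t\le C(t)\mathcal L^d$ for a.e. $t\in(0,T)$, then the flow is optimal up to time $T$.*

Part (a) proves the Liu–Pego conjecture, even for measurable pieces and unbounded velocities. Part (b), with $C=1$ and $T=\infty$, proves the Bianchini–Talamini version. It also shows that the density bound in (1) characterizes optimality.

Combined with [LP, Theorem 1.1] and the uniqueness theorem of [M1], part (a) completes the classification. *Locally integrable, curl-free velocity fields that rigidly break $\Omega$ correspond bijectively to countable sets of pairs $(m_i,v_i)$ with distinct $v_i$, $m_i>0$ and $\sum m_i=|\Omega|$. The pieces are convex up to null sets.*

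The gradient must be understood distributionally, even when $d=1$. The Cantor function, used as a potential, is continuous and locally constant a.e., but is not convex.

Now let $\omega$ be an increasing concave modulus of continuity. Let $\mathcal X_\omega$ be the closure of the smooth functions on $\overline\Omega$ in the norm
$$\|f\|=\|f\|_{C^1}+\sup_{x\ne y}\frac{|\nabla f(x)-\nabla f(y)|}{\omega(|x-y|)}.$$

**Theorem 2 (the sharp threshold).** *Let $d\ge2$.*

*(a) If $v$ is locally Lipschitz and the flow is collision-free up to time $T$, then it is optimal up to time $T$.*

*(b) Suppose $\omega(r)/r\to\infty$ as $r\to0$. For every $\varphi$ in a residual subset of $\mathcal X_\omega$, there is a set of full measure on which $X_t$ is injective for all $t\in\mathbb R$. Yet $|x|^2/2+t\varphi$ is not convex on any ball, for any $t\neq0$.*

Thus absence of collisions implies optimality in $C^{1,\omega}$ **if and only if $\omega(r)=O(r)$**. The implication fails for every Hölder exponent below one, and for log-Lipschitz velocities. For example, an arbitrarily small potential perturbation of the total collapse $v(x)=-x$ lets the body pass through itself with no collisions, after a null set of particles is removed.

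Below the threshold, optimality can still be characterized.

**Theorem 3 (bounded velocities).** *Let $\varphi$ be locally Lipschitz.*

*(a) The flow is optimal up to time $T$ if and only if, for each $T'<T$, there are a set $A$ of full measure and a measurable $c:A\to(0,\infty)$ such that*
$$|X_t(x)-X_t(y)|\ge c(x)c(y)|x-y|\qquad(x,y\in A,\ 0\le t\le T').$$

*(b) If $d=2$, the flow is optimal up to time $T$ if and only if it is collision-free up to time $T$ and $v$ is approximately differentiable a.e.*

I do not know whether Theorem 3(b) holds for $d\ge3$. Nor do I know whether flows as in Theorem 2(b) can have absolutely continuous $\rho_t$ for all $t$.

**Sources of ideas.** The passage from a density bound to subharmonicity is in [BT]. Lemma 4 uses the Alexandrov–Bakelman–Pucci contact-set argument, in the manner of Jensen's lemma [CIL, Lemma A.3]. Section 5 builds on the Nikodym–Davies phenomenon [D], and its cutoff procedure is in the spirit of Alberti's Lusin theorem for gradients [A]. Paradoxical families of disjoint segments were constructed earlier in [L, AKP].

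## 2. Proof of the conjecture

We use two known facts. The letter $M$ denotes the approximate differential of the vector field under discussion.

**(F1)** [Fe, 3.1.8, 3.1.16]. A measurable field $v$ is approximately differentiable a.e. if and only if it is Lipschitz on each of countably many measurable sets that cover almost all of its domain. In that case almost all of the domain is a countable union of disjoint compact sets, on each of which $v=g$ and $M=Dg$ for some $g\in C^1(\mathbb R^d;\mathbb R^d)$. We call these sets *$C^1$ pieces*. The area formula applies on them.

**(F2)** [ABC, Theorem 3.4]; see also [APR]. If $\Delta u$ is a Radon measure, then for a.e. $x$ there is a matrix $M(x)$ with
$$\int_{B_r(x)}|\nabla u(y)-\nabla u(x)-M(x)(y-x)|\,dy=o(r^{d+1}). \tag{2}$$

At such a point the rescaled gradients converge in $L^1_{\rm loc}$ to $y\mapsto M(x)y$. This field is therefore curl-free, so $M(x)$ is symmetric. Also, (2) gives $D^2u_\varepsilon(x)\to M(x)$, where $u_\varepsilon$ is the convolution with a standard radial mollifier.

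**Lemma 4.** *If $\Delta u\ge-K$ in $\Omega$ in the sense of distributions, for a constant $K$, and $M\ge0$ a.e., then $u$ is convex.*

*Proof.* Choose the representative for which $u+K|x|^2/(2d)$ is upper semicontinuous and subharmonic. Mollifications of a subharmonic function decrease to it. Hence
$$\max_S(u_\varepsilon-P)\to\max_S(u-P) \tag{3}$$
for every compact $S\subset\Omega$ and continuous $P$.

If $u$ satisfies the convexity inequality on every segment, then it is finite and convex, since $u\not\equiv-\infty$. Otherwise there are a segment $[a,b]$ and an affine function $\ell$ such that $u<\ell$ at $a$ and $b$, but $u>\ell$ at an interior point. Take this point as the origin and the segment along the $x_1$-axis. Write $x=(x_1,x')$ and set
$$P=\ell-\delta x_1^2+N|x'|^2,\qquad U=(a_1,b_1)\times\{|x'|<r\}\Subset\Omega.$$
For small $\delta,r>0$, upper semicontinuity gives $u\le P$ on the two ends of $U$. For large $N$ this holds on all of $\partial U$. On the other hand, $u(0)>P(0)$.

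By (3) there is $\gamma>0$ such that, for all small $\varepsilon$ and all $|p|<\gamma$, the function $u_\varepsilon-P-p\cdot x$ has an interior maximum in $U$. So $\nabla(u_\varepsilon-P)$ maps
$$\Gamma_\varepsilon=\{x\in U: D^2u_\varepsilon\le D^2P\}$$
onto a set containing $B_\gamma$. On $\Gamma_\varepsilon$, the matrix $D^2P-D^2u_\varepsilon$ is nonnegative with trace at most $\Delta P+K$. Its determinant is thus bounded independently of $\varepsilon$. The area formula gives $\liminf|\Gamma_\varepsilon|>0$.

But $\partial_{11}u_\varepsilon\le-2\delta$ on $\Gamma_\varepsilon$, while $\partial_{11}u_\varepsilon\to M_{11}\ge0$ a.e. Hence $|\Gamma_\varepsilon|\to0$, a contradiction. ∎

**Proof of Theorem 1.** In case (a), $\rho_{t_k}$ is a sum of Lebesgue measures on essentially disjoint translates of the level sets of $v$. So in both cases $\rho_{t_k}\le(1+Kt_k)\mathcal L^d$ along some sequence $t_k\downarrow0$.

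Let $0\le f\in C_c^\infty(\Omega)$ and $S=\operatorname{supp}f$. Then
$$\int_S\frac{f(x+t_kv)-f(x)}{t_k}\,dx\le K\int f.$$
Dominated convergence gives $\Delta\varphi\ge-K$. Thus (F2) applies to $\varphi$.

In case (a), $M=0$ at almost every density point of each level set of $v$, hence a.e. Lemma 4 shows that $\varphi$ is convex.

In case (b), let $t$ be a time at which the bound holds, and let $E$ be a compact subset of a $C^1$ piece. Then
$$|E|\le\rho_t(X_t(E))\le C(t)|X_t(E)|\le C(t)\int_E|\det(I+tM)|.$$
Hence $|\det(I+tM)|\ge1/C(t)$ a.e. Apply this to a countable dense set of times. By continuity, for a.e. $x$ it then holds for all $t\in(0,T)$. The symmetric matrix $M(x)$ therefore has no eigenvalue below $-1/T$. Apply Lemma 4 to $\varphi+|x|^2/(2T)$. ∎

## 3. Bounded velocities

In this section and the next, put $\sigma=-1/T$. Two distinct particles $x,y$ collide at a time in $(0,T)$ exactly when
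$$v(y)-v(x)=s(y-x)\quad\text{for some }s<\sigma. \tag{4}$$

**Lemma 5.** *Let $v$ be a locally bounded, a.e. approximately differentiable vector field on an open set. Suppose $\mathrm{id}+tv$ is essentially injective for all small $t>0$. Then $\operatorname{tr}M$ and $\det M$ are locally integrable, and $\operatorname{div}v\ge\operatorname{tr}M$ in distributions.*

*Proof.* For compact $S$ and Borel $f\ge0$, the area formula and injectivity give
$$\int_Sf(x+tv)\,|\det(I+tM)|\,dx\le\int_{\mathbb R^d}f. \tag{5}$$
Taking $f$ to be the indicator of a large ball shows that $\det(I+tM)\in L^1(S)$. Interpolation at $d+1$ times shows that every coefficient of this polynomial in $t$ lies in $L^1(S)$.

Now take $f\ge0$ smooth and supported in $S$. Inequality (5) remains true without the absolute value, and is an equality at $t=0$. Differentiating there gives $\int(\nabla f\cdot v+f\operatorname{tr}M)\le0$. ∎

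Suppose now that $\varphi$ is locally Lipschitz, the flow is collision-free up to time $T$, and $v$ is approximately differentiable a.e. Lemma 5 gives $\Delta\varphi\ge\operatorname{tr}M\in L^1_{\rm loc}$. So $\Delta\varphi$ is a Radon measure, and $M$ is symmetric by (F2). By Lemma 4,
$$M\ge\sigma I\ \text{ a.e.}\quad\Longrightarrow\quad\text{the flow is optimal up to time }T. \tag{6}$$

The necessity of both conditions in Theorem 3 follows from (1) and Alexandrov's theorem. We prove sufficiency.

**Proof of Theorem 3(a).** Letting $T'\uparrow T$ along a sequence shows that the flow is collision-free.

Fix $0<t\le T'$. Let $E\subset\{c\ge1/j\}$ be a compact set on which $v$ is continuous. The inverse of $X_t|_E$ extends to a Lipschitz map $Y$ on $\mathbb R^d$. By [Fe, 3.2.2–3.2.3], $\mathbb R^d$ is the union of a set with null image under $Y$ and countably many Borel sets on which $Y$ is bi-Lipschitz. Thus $X_t$, and hence $v$, is Lipschitz on countably many sets covering almost all of $E$. By Lusin's theorem and (F1), $v$ is approximately differentiable a.e.

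Let $x$ be a density point of the intersection of a $C^1$ piece with $\{c\ge1/j\}$. The separation inequality gives $|(I+tM(x))e|\ge j^{-2}$ for all unit vectors $e$ and all $t\le T'$. Letting $T'\uparrow T$, we find that $M$ has no eigenvalue below $\sigma$ a.e. Apply (6). ∎

**Proof of Theorem 3(b).** Let $A$ be the collision-free set. By (6), it suffices to derive a contradiction if $Z=\{\lambda_{\min}(M)<\sigma\}$ has positive measure.

*Step 1: $M$ is a multiple of the identity a.e. on $Z$.* Otherwise there is a set $E\subset A$ with a density point, which we take as the origin, such that $v=g\in C^1$ on $E$ and, after a rotation,
$$Dg(0)=\operatorname{diag}(\lambda_1,\lambda_2),\qquad\lambda_1<\sigma,\quad\lambda_1\ne\lambda_2.$$
Write $\delta=(1,\eta)$ and
$$H_r(\xi,\eta,s)=\frac{g(r\xi+r\delta)-g(r\xi)}r-s\delta.$$
As $r\to0$, $H_r$ converges in $C^1_{\rm loc}$ to $(\lambda_1-s,(\lambda_2-s)\eta)$. This limit is independent of $\xi$ and has a nondegenerate zero at $(\eta,s)=(0,\lambda_1)$. The implicit function theorem gives zeros $(\eta_r(\xi),s_r(\xi))$ of $H_r$ for $|\xi|\le1$, converging to $(0,\lambda_1)$ in $C^1$.

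The map $\xi\mapsto\xi+(1,\eta_r(\xi))$ is thus $C^1$-close to a translation. Since $E$ has density one at $0$, for small $r$ some $\xi$ and its image both lie in $E/r$. The corresponding points of $E$ satisfy (4), a contradiction.

*Step 2: interior maxima.* By Step 1,
$$q:=\max(-\operatorname{tr}M,0)\le 2/T+2|\det M|^{1/2}.$$
So Lemma 5 gives $q\in L^2_{\rm loc}$ and $\Delta\varphi\ge-q$. Choose as origin a point of $Z$ where (2) holds, $M=-aI$, and $q$ has $L^2$-Lebesgue value $2a$. Here $a>1/T$. Set
$$w_r(y)=r^{-2}\big(\varphi(ry)-rv(0)\cdot y\big)+\tfrac a2|y|^2-c_r,$$
where $c_r$ makes the mean over $B_3$ zero. By (2) and Poincaré's inequality, $w_r\to0$ in $L^1(B_3)$.

Moreover, $\Delta w_r\ge2a-q(r\,\cdot)$, and the right side tends to zero in $L^2(B_3)$. Its logarithmic potential tends to zero uniformly on $B_3$. Subtracting this potential and using the submean inequality gives $\limsup_{r\to0}\sup_{B_2}w_r\le0$.

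Fix $t\in(1/a,T)$ and let $\psi=|x|^2/2+t\varphi$. Up to a constant,
$$r^{-2}\big(\psi(ry)-tv(0)\cdot ry\big)=-\tfrac12(ta-1)|y|^2+tw_r(y).$$
For small $r$, this is larger somewhere in $B_{1/2}$ than anywhere on $\partial B_1$. Fix such an $r$. For all $p$ in a small disc $D$ about $tv(0)$, the maximum
$$W(p)=\max_{\overline B_r}\,(\psi(x)-p\cdot x)$$
is attained only in $B_r$. The function $W$ is convex. Wherever it is differentiable, the maximizer is unique and equals $Y(p)=-\nabla W(p)$.

*Step 3: the maximizers avoid null sets.* Let $O\subset B_r$ be open, and suppose $p\in D$ and $Y(p)\in O$. For small $\varepsilon$, the maximizers of $\psi_\varepsilon-p\cdot x$ over $\overline B_r$ lie in $O$. Hence $p\in\nabla\psi_\varepsilon(O\cap\{D^2\psi_\varepsilon\le0\})$.

Where $D^2\psi_\varepsilon\le0$, we have $0\le\det D^2\psi_\varepsilon\le t^2q_\varepsilon^2/4$. Fatou's lemma and the area formula give
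$$|D\cap Y^{-1}(O)|\le\frac{t^2}4\int_Oq^2.$$
Thus preimages of null sets are null. For a.e. $p\in D$, it follows that $Y(p)\in A$ and $X_t(Y(p))=p$.

The chain rule on $C^1$ pieces now gives $-(I+tM(Y))\nabla^2W=I$ a.e., where $\nabla^2W\ge0$ is the Alexandrov Hessian. Hence $I+tM(Y)$ is negative definite, so $Y\in Z$. Step 1 gives $\nabla^2W=\beta I$ a.e., for a function $\beta>0$.

*Step 4: run the flow backwards.* Put $u=-v\circ Y=-(p+\nabla W)/t$. For $0<s<t$, the map
$$p+su(p)=X_{t-s}(Y(p))$$
is essentially injective. Lemma 5, applied to $u$, gives $\Delta W\le2\beta$ in distributions.

The nonnegative matrix-valued measure $D^2W$ therefore has no singular part. So $D^2W=\beta I$ in distributions. Then $\partial_1\beta=\partial_2W_{12}=0$ and $\partial_2\beta=\partial_1W_{12}=0$, so $\beta$ is constant. Thus $Y(p)=b-\beta p$ for a constant vector $b$. At time $\tau=t\beta/(1+\beta)<T$,
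$$X_\tau(Y(p))=Y(p)+\frac\tau t\big(p-Y(p)\big)$$
is independent of $p$. This contradicts injectivity on $A$. ∎

## 4. Lipschitz velocities

To prove Theorem 2(a) we must find collisions that survive the removal of an arbitrary null set. The following lemma handles collisions at focal points.

**Lemma 6.** *Let $O\subset\mathbb R^d$ be nonempty, bounded and open, with $d\ge2$. If $\Phi:O\to\mathbb R^n$ is Lipschitz and $\operatorname{rank}D\Phi<d$ a.e., then $\Phi$ is not essentially injective.*

*Proof.* Let $A\subset O$ have full measure. Let $k<d$ be the largest rank attained on a set of positive measure. Form a map $g:O\to\mathbb R^{d-1}$ from $k$ components of $\Phi$ and $d-1-k$ coordinate functions, chosen so that $Dg$ has rank $d-1$ at some point $x_0$.

Let $G$ consist of the points of $A$ where $\Phi$ is differentiable, $\operatorname{rank}D\Phi\le k$ and $\operatorname{rank}Dg=d-1$. On $G$ the chosen $k$ rows span the row space of $D\Phi$, so $\ker Dg\subset\ker D\Phi$. The Jacobian of $g$ vanishes a.e. outside $G$. By the coarea formula, for a.e. $c$,
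$$\mathcal H^1(g^{-1}(c))<\infty,\qquad\mathcal H^1(g^{-1}(c)\setminus G)=0. \tag{7}$$

Choose affine coordinates $(z,\tau)\in\mathbb R^{d-1}\times\mathbb R$, centered at $x_0$, in which $g=g(x_0)+z+o(|z|+|\tau|)$. Take $r$ small, and choose $c$ satisfying (7) with $|c-g(x_0)|<r/2$. For $0\le\tau\le r$, the maps $g(\cdot,\tau)$ omit $c$ on $|z|=r$ and have degree one over $c$. By the Leray–Schauder continuation principle [LS], $g^{-1}(c)$ contains a compact connected set joining $\tau=0$ to $\tau=r$.

This set has finite length, so it contains a nontrivial rectifiable arc [Fa, Lemma 3.12]. Parametrize the arc by length. By (7), almost all its points lie in $G$, and its tangent lies a.e. in $\ker Dg\subset\ker D\Phi$. So $\Phi$ is constant on an arc that contains infinitely many points of $A$. ∎

**Proof of Theorem 2(a).** Put $F_s=v-s\,\mathrm{id}$. By (4), $F_s$ is injective on $A$ for $s<\sigma$. Call $x$ *regular* if $v$ is differentiable at $x$. Then $M(x)$ is symmetric; let $\lambda(x)$ be its least eigenvalue.

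*Step 1. If $x$ is regular and $s<\sigma$ is not an eigenvalue of $M(x)$, then $F_s(y)\ne F_s(x)$ for every $y\in\Omega\setminus\{x\}$.*

Suppose equality holds for some $y$. On a small ball $B$ about $x$, with $y\notin\overline B$, the map $F_s$ has degree $\pm1$ over $F_s(x)$. By stability of degree, there is a ball $B'$ about $y$, disjoint from $B$, such that $F_{s'}(B')\subset F_{s'}(B)$ for all $s'$ near $s$.

By Fubini's theorem we may choose such an $s'<\sigma$ with $\det(M-s'I)\ne0$ a.e. Then $F_{s'}(B'\cap A)$ has positive measure, whereas $F_{s'}(B\setminus A)$ is null. This contradicts injectivity on $A$.

*Step 2.* It suffices to prove $\lambda\ge\sigma$ at regular points. Suppose $\lambda(x_0)<\sigma$, and choose $R$ with $\overline B_{2R}(x_0)\subset\Omega$. For $x\in B_R(x_0)$ and $0\le r\le R$, define
$$h(x,r)=\min_{|y-x|=r}\big[\varphi(y)-\varphi(x)-v(x)\cdot(y-x)\big].$$
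This function is Lipschitz in $(x,r)$. We claim that, for regular $x$,
$$h(x,r)\ge\tfrac12\min(\lambda(x),\sigma)\,r^2,\quad\text{with equality if }\lambda(x)<\sigma. \tag{8}$$

At a minimizer $y$, the Lagrange condition reads $v(y)-v(x)=s(y-x)$. Wherever $\partial_rh$ exists, it equals $sr$. By Step 1, either $s\ge\sigma$ or $s$ is an eigenvalue of $M(x)$. Integrating in $r$ proves the inequality.

Suppose it is strict for some $r$, with $\lambda(x)<\sigma$. Choose $s\in(\lambda(x),\sigma)$, not an eigenvalue, with $h(x,r)>sr^2/2$. The function
$$y\mapsto\varphi(y)-\varphi(x)-v(x)\cdot(y-x)-\tfrac s2|y-x|^2$$
is positive on $\partial B_r(x)$ and negative somewhere inside. It has an interior minimizer $y\neq x$, where $F_s(y)=F_s(x)$. This contradicts Step 1 and proves (8).

*Step 3.* Let $\kappa(x)=2h(x,R)/R^2$ and $O=\{x\in B_R(x_0):\kappa(x)<\sigma\}$. This open set contains $x_0$. At regular points of $O$, (8) gives first $\lambda<\sigma$ and then $\lambda=\kappa$. By continuity,
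$$h(x,r)=\tfrac12\kappa(x)r^2\qquad(x\in O,\ 0\le r\le R). \tag{9}$$
So the paraboloid $P_x$ tangent to $\varphi$ at $x$ with Hessian $\kappa(x)I$ lies below $\varphi$ on $B_R(x)$. For every small $r$, it touches $\varphi$ at some $y\in O$ with $|y-x|=r$.

At such a point $P_x$ is tangent to $\varphi$, so $P_y-P_x=\frac12(\kappa(y)-\kappa(x))|\cdot-y|^2$. From $P_y(x)\le\varphi(x)=P_x(x)$ we get $\kappa(y)\le\kappa(x)$. Since $P_x\le\varphi$ near $y$, (9) at $y$ gives the reverse inequality. Hence $P_x=P_y$.

Therefore the Lipschitz map
$$\Phi(x)=\big(\kappa(x),\,v(x)-\kappa(x)x\big),\qquad x\in O,$$
has no isolated point in any fiber. Its differential has rank less than $d$ wherever it exists. But $\Phi$ is injective on $A\cap O$, by (4). This contradicts Lemma 6. ∎

## 5. Flexibility below Lipschitz regularity

Assume $\omega(r)/r\to\infty$, and write $\mathcal X=\mathcal X_\omega$. We use the same norm for compactly supported functions on $\mathbb R^m$. The hypothesis on $\omega$ enters only through the implication
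$$\|f_k\|_{C^1}\to0,\quad\sup_k\|D^2f_k\|_\infty<\infty\quad\Longrightarrow\quad\|f_k\|\to0. \tag{10}$$
It holds because $\min(Cr,\varepsilon)/\omega(r)\to0$ uniformly in $r>0$ as $\varepsilon\to0$. Multiplication by a fixed smooth cutoff is a bounded operator on $\mathcal X$.

The plan is to perturb one part of the body so that its trajectories sweep almost none of a second part. We then discard the few particles of the second part that are hit.

**Lemma 7 (gluing).** *Fix a smooth function $\phi$ on $\mathbb R^m$ and constants $\gamma,C>0$. For each small $w$, suppose given finitely many compact sets $E_i$ at mutual distances at least $\gamma w$, and smooth functions $\phi_i$ satisfying*
$$|D^k(\phi_i-\phi)|\le Cw^{2-k}\qquad(k=0,1,2)$$
*on the $\gamma w$-neighborhood of $E_i$. Then there are $f_w\in C_c^\infty$ such that $\phi+f_w=\phi_i$ near each $E_i$, and $\|f_w\|\to0$ as $w\to0$.*

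*Proof.* Take cutoffs $\chi_i$ equal to one near $E_i$, supported in its $\gamma w/3$-neighborhood, with $|D^k\chi_i|\le C'w^{-k}$. Their supports are disjoint. Put $f_w=\sum\chi_i(\phi_i-\phi)$ and use (10). ∎

Apply this to the cubes of a grid of side $w$, each shrunk by the factor $1-\gamma$, and to the tangent planes at their centers. We obtain:

**(P)** Let $K\subset\Omega$ be compact and $\varepsilon,\delta>0$. Every element of $\mathcal X$ can be approximated by a smooth function that is affine near each of finitely many disjoint closed cubes. The cubes have diameter less than $\delta$ and cover $K$ up to measure less than $\varepsilon$.

### A Nikodym construction with gradients

Let $S=[-1,1]^2$. For a smooth $\phi$ on $\mathbb R^2$ with $|\nabla\phi-e_1|<1/2$, a compact $E\subset S$ and a compact interval $I$, put
$$\Lambda(\phi,E,I)=\{x+t\nabla\phi(x):x\in E,\ t\in\mathbb R\}\cap(I\times\mathbb R).$$
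This set is compact. By outer regularity, a strict upper bound for its area persists when $E$ is replaced by a compact subset and $\phi$ is changed sufficiently little in $C^1$. We call this *persistence*.

**Proposition 8.** *Given $b>10$ and $0<\varepsilon<1/2$, there are $f\in C_c^\infty(\mathbb R^2)$ and a compact $E\subset S$ such that*
$$\|f\|<\varepsilon,\qquad|S\setminus E|<\varepsilon,\qquad|\Lambda(x_1+f,E,[10,b])|<\varepsilon.$$

*Proof.* A *configuration* consists of a function $\phi=x_1+f$, with $f\in C_c^\infty$ and $\|f\|<\varepsilon$, and a nonempty finite family of disjoint compact convex sets $B\subset S$ with nonempty interior. We require $\phi$ to be affine near each $B$, with unit gradient $e_B$.

Let $E$ be the union of these sets. The *width* $W$ of the configuration is the sum of the lengths of the projections of the sets $B$ onto the lines $e_B^\perp$. The initial configuration $(x_1,\{S\})$ has width $2$.

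**Claim.** *Given a configuration and an interval $I=[c-\eta,c+\eta]\subset[10,b]$ with $\eta>0$, there is a new configuration with $E'\subset E$, with $\|\phi'-\phi\|$ and $|E\setminus E'|$ as small as we wish, and with*
$$W'\le W+1,\qquad|\Lambda(\phi',E',I)|<\eta^2W.$$

We choose small parameters $\gamma$, $w$ and $\vartheta$, in that order.

*Cutting.* Cut each $B$ by lines parallel to $e_B$, spaced $w$ apart. In each strip keep the middle substrip of width $\ell=(1-\gamma)w$. Let $R$ be the union of the perpendicular cross-sections of that substrip that are contained in $B$. By convexity, $R$ is a rectangle. Discard it if its area is zero.

For small $w$, the rectangles have mutual distances at least $\gamma w$. Their widths add up to at most $W$. Their total area tends to $(1-\gamma)|E|$ as $w\to0$.

*Focusing.* Let $P_R$ be the point where the axis of $R$ in direction $e_B$ meets $\{x_1=c\}$. Write $P_R-x=\alpha e_B+\beta e_B^\perp$. Then
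$$R=\{\alpha_0\le\alpha\le\alpha_1,\ |\beta|\le\ell/2\},\qquad\alpha_0\ge9,$$
and $\phi=c_R-\alpha$ near $B$, for a constant $c_R$. Set
$$\phi_R=c_R-|x-P_R|.$$
The difference $\phi-\phi_R=\beta^2/(\sqrt{\alpha^2+\beta^2}+\alpha)$ satisfies the bounds of Lemma 7. We obtain $\tilde\phi$, arbitrarily close to $\phi$, that equals $\phi_R$ near each $R$.

The gradient lines from $R$ now pass through $P_R$ and fill an angle at most $\ell/\alpha_0$. Inside $I\times\mathbb R$ they stay within distance $2\eta$ of $P_R$. There they cover area at most $4\eta^2\ell/9$. Summing over the rectangles,
$$\Big|\Lambda\Big(\tilde\phi,\bigcup R,I\Big)\Big|\le\tfrac49\eta^2W. \tag{11}$$

*Flattening.* Now fix $w$. Cut each $R$ by sectors of angle $\vartheta$ with vertex $P_R$. Keep the middle fraction $1-\gamma$ of each sector, and discard pieces of zero area. The resulting sets $B'$ are compact and convex. For small $\vartheta$ their mutual distances are at least $\gamma\vartheta$. As $\vartheta\to0$, they retain the fraction $1-\gamma$ of the area.

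On each $B'$, replace $\phi_R$ by the affine function tangent to it along the central ray of the sector. This function has unit gradient. The calculation above applies again, so Lemma 7, with $\vartheta$ in place of $w$, produces a configuration with $\phi'$ arbitrarily close to $\tilde\phi$. By (11) and persistence, $|\Lambda(\phi',E',I)|<\eta^2W$.

At most $\ell/(\alpha_0\vartheta)+2$ sectors meet $R$. Each resulting piece has width at most $(\alpha_1+\ell)\vartheta$. Since $|R|=(\alpha_1-\alpha_0)\ell$, these widths add up to at most
$$\ell+\frac{|R|+\ell^2}{\alpha_0}+O(\vartheta).$$
Hence
$$W'\le W+\frac{4+wW}9+O(\vartheta)\le W+1$$
for small $w$ and then small $\vartheta$. This proves the claim.

To finish, let $H_n=\sum_{j=1}^n(j+1)^{-1}$. Divide $[10,b]$ into intervals $I_1,\dots,I_n$ with half-lengths
$$\eta_j=\frac{b-10}{2H_n(j+1)}.$$
Apply the claim to these intervals in turn. Before step $j$, the width is at most $j+1$. Make each change small enough to preserve all earlier area bounds, and lose total area less than $\varepsilon$. The final configuration satisfies
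$$|\Lambda(\phi,E,[10,b])|<\sum_{j=1}^n(j+1)\eta_j^2=\frac{(b-10)^2}{4H_n}.$$
The harmonic series diverges, so this is less than $\varepsilon$ for large $n$. ∎

### Separating two parts of the body

Fix disjoint compact sets $K,L\subset\Omega$ and a time $n<\infty$.

**Lemma 9.** *Let $a\in\mathbb R^d$ and $\varepsilon>0$. Let $\mathcal N(a,\varepsilon)$ consist of those $\varphi\in\mathcal X$ for which some compact $K'\subset K$ satisfies $|K\setminus K'|<\varepsilon$ and*
$$\big|L\cap\{x+t(\nabla\varphi(x)-a):x\in K',\ 0\le t\le n\}\big|<\varepsilon.$$
*Then $\mathcal N(a,\varepsilon)$ is open and dense.*

*Proof.* Openness follows from compactness and outer regularity. For density, subtract $a\cdot x$ to reduce to $a=0$. Choose $\delta>0$ with $30\delta<\operatorname{dist}(K,L)$.

By (P), we may assume that $\varphi$ is smooth and affine near finitely many disjoint cubes $Q$ of diameter less than $\delta$, which cover $K$ up to measure less than $\varepsilon/2$. After adding a small linear function, we may assume that all its gradients $a_Q$ on these cubes are nonzero.

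Fix $Q$. Choose orthonormal coordinates centered in $Q$ with $a_Q=|a_Q|e_1$. Then $Q\subset[-\delta,\delta]^d$. Choose $b>10$ so that $x_1\le b\delta$ on $L$. Take $f,E$ from Proposition 8, with a tolerance $\varepsilon'$. Add to $\varphi$ the function
$$|a_Q|\,\delta\,\chi_Q(x)\,f(x_1/\delta,x_2/\delta),$$
where $\chi_Q$ is a fixed cutoff equal to one near $Q$ and zero near the other cubes. The norm of this function tends to zero with $\varepsilon'$.

Keep the points $x\in K\cap Q$ with $(x_1,x_2)/\delta\in E$. The discarded measure is at most $2^{d-2}\delta^d\varepsilon'$.

Along a retained trajectory, the coordinates $x_3,\dots,x_d$ are constant, and $x_1$ increases by at least half the distance traveled. So the trajectory can meet $L$ only where $10\delta\le x_1\le b\delta$. By Proposition 8 and Fubini's theorem, these trajectories cover measure at most $2^{d-2}\delta^d\varepsilon'$ in $L$.

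Do this for every $Q$, with $\varepsilon'$ sufficiently small. ∎

**Lemma 10.** *Let $\mathcal G(K,L,n,\varepsilon)$ consist of those $\varphi\in\mathcal X$ for which there are compact sets $K'\subset K$ and $L'\subset L$ with*
$$|K\setminus K'|<\varepsilon,\qquad|L\setminus L'|<\varepsilon,\qquad X_t(K')\cap X_t(L')=\emptyset\quad(0\le t\le n).$$
*Then $\mathcal G(K,L,n,\varepsilon)$ is open and dense.*

*Proof.* Openness follows from compactness. For density, use (P) to assume that $\nabla\varphi=a_j$ on cubes $Q_1,\dots,Q_N$ that cover $L$ up to measure less than $\varepsilon/2$.

By Lemma 9, there is $\tilde\varphi\in\bigcap_j\mathcal N(a_j,\varepsilon/(2N))$ arbitrarily close to $\varphi$. Let $K'$ be the intersection of the corresponding compact subsets of $K$. Fix a cutoff $\chi$ equal to one near $K$ and zero near $L$. Consider the flow of $\varphi+\chi(\tilde\varphi-\varphi)$.

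A point $y\in L\cap Q_j$ collides with $x\in K'$ at time $t$ exactly when
$$y=x+t(\nabla\tilde\varphi(x)-a_j).$$
For $0\le t\le n$, these points $y$ have total measure less than $\varepsilon/2$. Remove them from $L\cap\bigcup_jQ_j$, and take for $L'$ a sufficiently large compact subset of what remains. ∎

**Proof of Theorem 2(b).** Intersect the sets $\mathcal G(K,L,n,2^{-n})$ over all $n\in\mathbb N$ and all pairs of disjoint closed balls $K,L\subset\Omega$ with rational centers and radii. The intersection $\mathcal R$ is residual.

Let $\varphi\in\mathcal R$, and fix $K,L$, with associated sets $K'_n,L'_n$. By the Borel–Cantelli lemma, almost every point of $K$ lies in $K'_n$ for all large $n$. The same holds for $L$. Outside these two null sets, no particle of $K$ meets a particle of $L$ at any time $t\ge0$.

Remove these null sets for all pairs $K,L$. Any two distinct remaining points lie in such a pair of balls, so they never collide for $t\ge0$. If $\varphi\in\mathcal R\cap(-\mathcal R)$, the same argument covers $t\le0$.

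Finally, fix a rational ball $B\subset\Omega$ and $m\in\mathbb N$. The set of $\varphi$ for which $\varphi+m|x|^2$ is convex on $B$ is closed. It also has empty interior. Indeed, let $\varphi$ be smooth and $C>2m+\|D^2\varphi\|_\infty$. For small $w$, the function $\varphi+Cw^2\sin(x_1/w)$ lies outside this set, and it tends to $\varphi$ by (10).

The same holds with $\varphi$ replaced by $-\varphi$. Removing these countably many nowhere dense sets from $\mathcal R\cap(-\mathcal R)$ leaves the required residual set. It is dense by Baire's theorem. ∎

## References

[A] G. Alberti, *A Lusin type theorem for gradients*, J. Funct. Anal. 100 (1991).

[ABC] G. Alberti, S. Bianchini, G. Crippa, *On the $L^p$-differentiability of certain classes of functions*, Rev. Mat. Iberoam. 30 (2014), 349–367.

[AKP] L. Ambrosio, B. Kirchheim, A. Pratelli, *Existence of optimal transport maps for crystalline norms*, Duke Math. J. 125 (2004).

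[APR] L. Ambrosio, A. C. Ponce, R. Rodiac, *Critical weak-$L^p$ differentiability of singular integrals*, arXiv:1810.03924.

[Ba] J. M. Ball, *Strict convexity, strong ellipticity, and regularity in the calculus of variations*, Math. Proc. Cambridge Philos. Soc. 87 (1980).

[BD] S. Bianchini, S. Daneri, *On the sticky particle solutions to the multi-dimensional pressureless Euler equations*, arXiv:2004.06557.

[BT] S. Bianchini, L. Talamini, *Measure preserving maps with bounded total variation*, arXiv:2603.18819.

[Br] Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991).

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

[D] R. O. Davies, *On accessibility of plane sets and differentiation of functions of two real variables*, Proc. Cambridge Philos. Soc. 48 (1952).

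[Fa] K. J. Falconer, *The Geometry of Fractal Sets*, Cambridge University Press, 1985.

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FMMS] U. Frisch, S. Matarrese, R. Mohayaee, A. Sobolevski, *A reconstruction of the initial conditions of the Universe by optimal mass transportation*, Nature 417 (2002).

[L] D. G. Larman, *A compact set of disjoint line segments in $E^3$ whose end set has positive measure*, Mathematika 18 (1971).

[LP] J.-G. Liu, R. L. Pego, *Rigidly breaking potential flows and a countable Alexandrov theorem for polytopes*, Pure Appl. Anal. 7 (2025); arXiv:2411.05606.

[LS] J. Leray, J. Schauder, *Topologie et équations fonctionnelles*, Ann. Sci. École Norm. Sup. 51 (1934).

[M1] R. J. McCann, *Existence and uniqueness of monotone measure-preserving maps*, Duke Math. J. 80 (1995).

[M2] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).
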